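\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{setspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\IZ}{\operatorname{IZ}}
\newcommand{\Rees}{\operatorname{Rees}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\res}{\operatorname{res}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\setstretch{1.2}
\noindent{\Large\bf Residues, finite differences, and the cohomology\\
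of graphical configuration spaces}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
Crowley, Dorpalen-Barry, Henriques, and Proudfoot identified the integral
cohomology ring of a graphical configuration space of $SU(2)$ with an internal
zonotopal algebra, and its equivariant cohomology ring with the corresponding
Rees algebra. We give a short proof of both statements. It rests on one formula:
on the fixed point set, the residue map of the deletion--contraction sequence is
a finite difference operator. The proof needs no localization theorem, no
dimension count, and no prior result about zonotopal algebras.
\end{quote}}

\section{Introduction}
Let $\Gamma$ be a finite directed graph with vertex set $V$ and arrow set $A$,
and write $h(a)$ and $t(a)$ for the head and tail of an arrow $a$. Loops and
parallel arrows are allowed, and $\Gamma$ need not be connected. Put
$\Lambda := H^1(\Gamma;\Z)$, and let $\pi:\R^A\to\Lambda_\R$ send a cellular
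cochain to its class. The images $\chi(a):=\pi(e_a)$ of the standard basis
vectors form the {\bf cographical vector arrangement} of $\Gamma$, whose
{\bf zonotope} is
$$Z(\Gamma) := \pi\big([0,1]^A\big).$$
Let $\cZ_-(\Gamma)$ be the intersection of $\Lambda$ with the interior of
$Z(\Gamma)$.

Crowley, Dorpalen-Barry, Henriques, and Proudfoot \cite{CDBHP} discovered that
polynomial functions on $\cZ_-(\Gamma)$ compute the cohomology of a
configuration space attached to $\Gamma$. Their theorem is one of the two
ingredients in the proof \cite{ZA2} of a conjecture of Moseley, Proudfoot, and
Young \cite{MPY}. Our purpose is to give a simpler proof of it.

\subsection{The integral zonotopal algebra}
Write $R(\Gamma;\Z)$ for the ring of all functions $\cZ_-(\Gamma)\to\Z$. Let
$R_i(\Gamma;\Z)$ consist of those functions that extend to a rational polynomial
of degree at most $i$ on $\Lambda$, with $R_{-1}(\Gamma;\Z)=0$. As in
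\cite{CDBHP}, the {\bf integral internal zonotopal algebra} and the
{\bf Rees algebra} are
$$\IZ(\Gamma;\Z) := \bigoplus_{i\geq 0} R_i(\Gamma;\Z)/R_{i-1}(\Gamma;\Z),
\qquad
\Rees R(\Gamma;\Z) := \bigoplus_{i\geq 0} u^i R_i(\Gamma;\Z).$$
The second is a graded subring of $R(\Gamma;\Z)[u]$, where $\deg u=2$. The first
is its quotient by $u$, with degrees halved.

\subsection{The configuration space}
Let $G := SU(2)$. A {\bf configuration} is a function $\kappa:V\to G$ such that
$\kappa(h(a))\neq\kappa(t(a))$ for every arrow $a$. Let
$X(\Gamma) = X(SU(2),\Gamma)$ be the space of configurations modulo left
translation, performed independently on each component of $\Gamma$. The diagonal
subgroup $U(1)\subset G$ acts by $g\cdot[\kappa] := [\kappa g^{-1}]$, and this
action factors through $\T := U(1)/\{\pm 1\}$. We identify $H^*_\T(*;\Z)$ with
$\Z[u]$, where $u$ is the Euler class of the character
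$\operatorname{diag}(w,w^{-1})\mapsto w^2$.

\begin{theorem}\label{main}{\em \cite[Theorem 1.9]{CDBHP}}
Restriction to the fixed point set defines a canonical isomorphism of graded
$\Z[u]$-algebras
$$H^*_\T(X(\Gamma);\Z)\cong \Rees R(\Gamma;\Z).$$
Reducing it modulo $u$ yields a canonical degree-halving ring isomorphism
$$H^*(X(\Gamma);\Z)\cong \IZ(\Gamma;\Z).$$
\end{theorem}

Ardila and Postnikov \cite{ArPo} and Holtz and Ron \cite{HR} defined the
rational internal zonotopal algebra by generators and relations. For
$\alpha\in\Lambda^* = H_1(\Gamma;\Z)$, let $d(\alpha)$ count the arrows that
occur in $\alpha$ with nonzero coefficient. Their algebra is
$$\IZ(\Gamma;\Q) := \Sym\Lambda^*_\Q\big/
\big\langle \alpha^{d(\alpha)-1}\mid 0\neq\alpha\in\Lambda^*\big\rangle.$$
This presentation plays no role in our proof of Theorem \ref{main}. For
completeness, we deduce it from the theorem in Section \ref{sec:Q}, thereby
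recovering the cographical case of \cite[Theorem 5.10]{HR}.

\begin{corollary}\label{presentation}
We have $\IZ(\Gamma;\Q)\cong\IZ(\Gamma;\Z)\otimes\Q\cong H^*(X(\Gamma);\Q)$.
\end{corollary}

\subsection{Residues and differences}
An equivariant class $c$ of even degree restricts on the fixed point set to a
function $f_c:\cZ_-(\Gamma)\to\Z$. It also has a residue along the locus where
the two ends of an arrow $a$ collide, which is the configuration space of the
contracted graph. We show in Lemma \ref{difference} that
$$f_{\res c}(z) = f_c(z+\chi(a)) - f_c(z).$$
Theorem \ref{main} comes from applying this formula three times. The first
application shows that $f_c$ determines $c$ and detects its divisibility. The
second shows that, for a cycle, a class with residue $1$ gives a linear function;
products of such classes then account for all polynomials. The third shows that
every $f_c$ is a polynomial of the right degree, because polynomials have
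polynomial antidifferences.

\begin{remark}
The only earlier proof that we know is the original one. It uses an integral
form of Borel's localization theorem \cite{Borel,DBPW} to turn the problem into
a comparison of two filtrations. One containment comes from constructing an
equivariant line bundle and computing its weights \cite[Lemma 3.12]{CDBHP}, which
the authors single out as their most technical step. Equality comes from a
dimension count, which relies on the presentation above and on the formula of
\cite{HR,ArPo} for its Hilbert series in terms of the Tutte polynomial. Our
three applications of the difference formula replace these three steps.
\end{remark}

\begin{remark}
We take several ideas from \cite{CDBHP}, though we assume none of its results.
These are the description of the fixed points (Section 3.3 there), the
deletion--contraction sequence (used nonequivariantly in Section 3.1), small
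linking spheres (used for a cycle in Section 3.4), and pullback from cycles
(Section 3.5). The difference operator occurs on the algebraic side in Section
2.3 of that paper, and its Remark 3.4 relates the topological sequence to an
algebraic one as a consequence of the theorem. Our contribution is to prove the
difference formula directly and to derive the whole theorem from it.
\end{remark}

\begin{remark}
Matching a residue with an algebraic operator is the classical way to compute
the cohomology of a hyperplane arrangement complement \cite[Chapter 5]{OT}.
Crowley and Proudfoot \cite[Section 2]{CP} use an argument of that type, over a
field, to identify internal zonotopal algebras with $\Delta$-algebras. The
prototype of Theorem \ref{main}, with $\R^3$ in place of $SU(2)$, is due to
Moseley \cite{Moseley}.
\end{remark}

\section{Equivariant cohomology}\label{sec:topology}
In this section we define the functions $f_c$ and the residue map, and we prove
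the difference formula. Coefficients are in $\Z$ unless indicated otherwise.

We will use the following standard form of the {\bf Gysin sequence}. Let $M$ be
a $\T$-manifold, and let $N\subset M$ be an invariant submanifold of codimension
$3$, closed as a subset, with oriented normal bundle. There is an exact sequence
of $\Z[u]$-linear maps
\begin{equation}\label{gysin}
\cdots\to H^k_\T(M)\to H^k_\T(M\setminus N)\xrightarrow{\res}
H^{k-2}_\T(N)\to H^{k+1}_\T(M)\to\cdots,
\end{equation}
natural under pullback along equivariant smooth maps transverse to $N$. It is
the sequence of the pair $(M,M\setminus N)$, rewritten using an invariant tubular
neighborhood and the Thom isomorphism \cite[Section 4.D]{Hatcher}. We call
$\res$ the {\bf residue}.

\subsection{Fixed points}\label{sec:fixed}
For each arrow $a$, define $\la_a:X(\Gamma)\to G$ by
$\la_a[\kappa] := \kappa(t(a))^{-1}\kappa(h(a))$. These maps are equivariant for
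the conjugation action on $G$. If $F\subset A$ is a maximal forest, the maps
$\la_a$ with $a\in F$ identify $X(\Gamma)$ with an open subset of $G^F$. In
particular, $X(\Gamma)$ is a manifold.

A point is fixed exactly when every $\la_a$ lies in $U(1)$, or equivalently when
it has a representative $\kappa:V\to U(1)$. Put
$\gamma(s) := \operatorname{diag}(e^{2\pi i s},e^{-2\pi i s})$. A fixed point is
recorded by the unique cochain $x\in(0,1)^A$ with $\la_a=\gamma(x_a)$ for all $a$.
A cochain $x\in(0,1)^A$ arises in this way if and only if it is congruent modulo
$\Z^A$ to a real coboundary. Hence
$$X(\Gamma)^\T\cong (0,1)^A\cap\pi^{-1}(\Lambda).$$
The linear surjection $\pi$ maps the open cube onto the interior of $Z(\Gamma)$,
so it restricts to a locally constant surjection with convex fibers
$$\theta:X(\Gamma)^\T\to\cZ_-(\Gamma).$$
Each $c\in H^{2i}_\T(X(\Gamma))$ therefore determines a function
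$f_c\in R(\Gamma;\Z)$ by the rule
$$c|_p = f_c(\theta(p))\,u^i\qquad\text{for all $p\in X(\Gamma)^\T$}.$$
The assignment $c\mapsto f_c$ respects sums and products, and $f_u=1$.

If $\Delta\subset\Gamma$ is a subgraph, restricting configurations gives an
equivariant map $r:X(\Gamma)\to X(\Delta)$, which on fixed points restricts
cochains. Writing $\bar z\in H^1(\Delta)$ for the restriction of $z\in\Lambda$,
we obtain
\begin{equation}\label{pullback}
f_{r^*c}(z) = f_c(\bar z)\qquad
\text{for all $c\in H^{2i}_\T(X(\Delta))$ and $z\in\cZ_-(\Gamma)$}.
\end{equation}

\subsection{Deletion and contraction}\label{sec:dc}
All of our inductions are on the number of arrows, and they share two
{\bf base cases}. If $\Gamma$ has a loop, then $X(\Gamma)$ and $\cZ_-(\Gamma)$ are
empty. If $\Gamma$ is a forest, then $X(\Gamma)\cong(G\setminus\{\id\})^A$ is
equivariantly contractible, so $H^*_\T(X(\Gamma))=\Z[u]$, and
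$\cZ_-(\Gamma)=\Lambda=\{0\}$.

In any other case, choose an arrow $a$ that lies on a cycle. Let $\Gamma'$ be
the deletion and $\Gamma''$ the contraction of $a$, and abbreviate $X(\Gamma)$,
$X(\Gamma')$, $X(\Gamma'')$ to $X$, $X'$, $X''$. As $a$ is not a loop, extending
cochains by zero identifies $H^1(\Gamma'')$ with $\Lambda$, and we regard
$\cZ_-(\Gamma'')$ as a subset of $\Lambda$.

The ends of $a$ lie in the same component of $\Gamma'$, so $\la_a$ is defined on
all of $X'$. It is a submersion, since we can vary $\kappa(h(a))$ alone. We have
$$X'' = \la_a^{-1}(\id)\qquad\text{and}\qquad X = X'\setminus X'',$$
and an orientation of $G$ orients the normal bundle of $X''$. Apply \eqref{gysin}
to $X''\subset X'$. By induction, $H^*_\T(X(\Gamma))$ vanishes in odd degree for
every $\Gamma$, and so we have short exact sequences
\begin{equation}\label{ses}
0\to H^{2i}_\T(X')\xrightarrow{r^*} H^{2i}_\T(X)\xrightarrow{\res}
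H^{2i-2}_\T(X'')\to 0.
\end{equation}

\subsection{The difference formula}\label{sec:difference}
We first compute the residue for the point $\id$ in a small invariant open ball
$B\subset G$. The complement $B\setminus\{\id\}$ retracts equivariantly onto a
$2$-sphere with poles $\gamma(\pm\eps)$, where $\eps>0$ is small. Conjugation by
$\operatorname{diag}(w,w^{-1})$ multiplies the upper right matrix entry by $w^2$,
so $\T$ rotates this sphere with weight $\pm1$. By the Leray--Hirsch theorem,
$H^*_\T(B\setminus\{\id\})$ has a $\Z[u]$-basis consisting of $1$ and the
equivariant class $\omega$ of a pole. The class $1$ has residue $0$. The class
$\omega$ lifts a generator of $H^2(S^2)$, so it has residue $\pm1$, and it
restricts to $\pm u$ at its own pole and to $0$ at the other. Checking on this
basis, we find that
\begin{equation}\label{local}
u\cdot\res b = b|_{\gamma(-\eps)} - b|_{\gamma(\eps)}
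\qquad\text{for all $b\in H^*_\T(B\setminus\{\id\})$},
\end{equation}
up to one overall sign. We orient $G$ once and for all so that \eqref{local}
holds as written.

\begin{lemma}\label{difference}
In the setting of Section \ref{sec:dc}, the following statements hold.
\begin{enumerate}
\item[\rm(1)] If $z\in\cZ_-(\Gamma'')$, then $z$ and $z+\chi(a)$ lie in
$\cZ_-(\Gamma)$, and every $c\in H^{2i}_\T(X)$ satisfies
$$f_{\res c}(z) = f_c(z+\chi(a)) - f_c(z).$$
\item[\rm(2)] The map $z\mapsto\bar z$ from $\cZ_-(\Gamma)$ to $\cZ_-(\Gamma')$ is
surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be any fixed point of $X''$, and put $z:=\theta(p)$. Represent $p$ by
$\kappa:V\to U(1)$ with $\kappa(h(a))=\kappa(t(a))$. Let $y\in\R^A$ be its
cochain, extended by $y_a=0$, so that $\pi(y)=z$.

For $g\in B$, let $\sigma(g)$ be the result of replacing $\kappa(h(a))$ with
$\kappa(h(a))g$ and leaving the other vertices alone. When $B$ is small enough,
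this defines a map $\sigma:B\to X'$ with $\sigma(\id)=p$. It is equivariant
because $U(1)$ commutes with the values of $\kappa$. Since $\la_a(\sigma(g))=g$,
it meets $X''$ only at $g=\id$, transversely and with the correct orientation.
Naturality of \eqref{gysin}, followed by \eqref{local}, gives
\begin{equation}\label{slice}
u\cdot(\res c)|_p = u\cdot\res(\sigma^*c)
= c|_{\sigma(\gamma(-\eps))} - c|_{\sigma(\gamma(\eps))}.
\end{equation}
Let $\delta\in\R^A$ be the coboundary of the indicator function of $h(a)$, so that
$\delta_a=1$ and $\pi(\delta)=0$. For small $\eps$, the fixed points
$\sigma(\gamma(-\eps))$ and $\sigma(\gamma(\eps))$ of $X$ have cochains
$$y-\eps\delta+e_a\qquad\text{and}\qquad y+\eps\delta,$$
where the term $e_a$ moves the coordinate $-\eps$ into $(0,1)$. Thus $\theta$
sends these points to $z+\chi(a)$ and $z$, and \eqref{slice} becomes statement
(1). Letting $\eps\to0$ shows that $X^\T$ is dense in $(X')^\T$, which gives
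statement (2).
\end{proof}

\section{Polynomial functions}\label{sec:polynomials}
We now show that $c\mapsto f_c$ is a bijection from $H^{2i}_\T(X(\Gamma))$ to
$R_i(\Gamma;\Z)$. Apart from the base cases, the argument uses only
\eqref{pullback}, \eqref{ses}, and Lemma \ref{difference}.

\subsection{Divisibility}
The first application of the difference formula gives injectivity, and it will
also allow us to clear denominators.

\begin{lemma}\label{divide}
Let $c\in H^{2i}_\T(X(\Gamma))$ and let $n\geq0$ be an integer. If $f_c$ takes
values in $n\Z$, then $c\in nH^{2i}_\T(X(\Gamma))$. In particular, $f_c=0$
implies $c=0$.
\end{lemma}

\begin{proof}
The base cases are clear. Otherwise, $f_{\res c}$ takes values in $n\Z$ by Lemma
\ref{difference}(1), so $\res c$ is a multiple of $n$ by induction. By
\eqref{ses}, we may write $c = nb + r^*c'$ with $b\in H^{2i}_\T(X)$ and
$c'\in H^{2i}_\T(X')$. Now \eqref{pullback} and Lemma \ref{difference}(2) show
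that $f_{c'}$ takes values in $n\Z$. By induction $c'$ is a multiple of $n$, and
hence so is $c$.
\end{proof}

\subsection{From polynomials to classes}
The second application takes place on a single cycle.

\begin{proposition}\label{lower}
Every $f\in R_i(\Gamma;\Z)$ equals $f_c$ for some $c\in H^{2i}_\T(X(\Gamma))$.
\end{proposition}

\begin{proof}
We may assume that $\Gamma$ has no loops. We first show that the restriction of
any $\alpha\in\Lambda^*$ comes from a class of degree $2$. The group
$\Lambda^*=H_1(\Gamma)$ is spanned by classes of cycles, so by \eqref{pullback} it
suffices to do this when $\Gamma$ is a cycle.

Pick an arrow $a$ of the cycle and identify $\Lambda$ with $\Z$ so that
$\chi(a)=1$. If $Z(\Gamma)=[l,m]$, then $Z(\Gamma'')=[l,m-1]$. By \eqref{ses},
there is a class $c\in H^2_\T(X)$ with $\res c=1$. Lemma \ref{difference}(1) says
that
$$f_c(z+1)-f_c(z)=1\qquad\text{whenever $l<z<m-1$}.$$
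Thus $f_c(z)-z$ is an integer constant on $\cZ_-(\Gamma)=\{l+1,\ldots,m-1\}$.
Subtracting that multiple of $u$ from $c$, we get $f_c(z)=z$, as required.

Now let $\Gamma$ and $f$ be arbitrary. For some $n>0$, the function $nf$ is a
polynomial of degree at most $i$, with integer coefficients, in elements of
$\Lambda^*$. Substituting the classes just constructed and homogenizing with $u$
gives $b\in H^{2i}_\T(X(\Gamma))$ with $f_b=nf$. By Lemma \ref{divide} we have
$b=nc$ for some $c$, and then $f_c=f$.
\end{proof}

\subsection{From classes to polynomials}
The third application gives the converse, in a slightly stronger form.

\begin{proposition}\label{upper}
For every $c\in H^{2i}_\T(X(\Gamma))$, the function $f_c$ extends to a polynomial
of degree at most $i$ that is integer valued on all of $\Lambda$. In particular,
$f_c\in R_i(\Gamma;\Z)$.
\end{proposition}

\begin{proof}
The base cases are clear. Otherwise, $f_{\res c}$ extends by induction to an
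integer valued polynomial $Q$ on $\Lambda$ of degree at most $i-1$, where we take
$Q=0$ if $i=0$. The vector $\chi(a)$ pairs to $\pm1$ with a cycle through $a$, so
we may choose coordinates $\Lambda\cong\Z^m$ in which $\chi(a)=(1,0,\ldots,0)$.
Newton's interpolation formula expresses $Q$ as an integer combination of
products
$$\binom{z_1}{k_1}\cdots\binom{z_m}{k_m},\qquad k_1+\cdots+k_m\leq i-1.$$
Raising $k_1$ by one in each term produces an integer valued polynomial $P$ of
degree at most $i$ with $P(z+\chi(a))-P(z)=Q(z)$.

By Proposition \ref{lower}, $P$ restricts to $f_b$ for some $b\in H^{2i}_\T(X)$.
Lemma \ref{difference}(1) gives $f_{\res b}=f_{\res c}$, so $\res b=\res c$ by
Lemma \ref{divide}. Hence $c=b+r^*c'$ for some $c'\in H^{2i}_\T(X')$, and
$$f_c(z) = P(z)+f_{c'}(\bar z).$$
The map $z\mapsto\bar z$ is a homomorphism of lattices, so the inductive
hypothesis for $\Gamma'$ finishes the proof.
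\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $X=X(\Gamma)$. We saw in Section \ref{sec:dc} that $H^*_\T(X)$ is
concentrated in even degrees. Restriction to the fixed point set is the graded
$\Z[u]$-algebra homomorphism $H^*_\T(X)\to R(\Gamma;\Z)[u]$ that sends a class $c$
of degree $2i$ to $u^if_c$. It is injective by Lemma \ref{divide}, and its image
is $\Rees R(\Gamma;\Z)$ by Propositions \ref{lower} and \ref{upper}. Its
definition involves none of the choices made in the inductions.

The circle bundle $X\times E\T\to(X\times E\T)/\T$ has Euler class $\pm u$, so it
gives an exact sequence
$$H^{k-2}_\T(X)\xrightarrow{u}H^k_\T(X)\to H^k(X)\to
H^{k-1}_\T(X)\xrightarrow{u}H^{k+1}_\T(X).$$
Multiplication by $u$ is injective on the Rees algebra. The forgetful ring
homomorphism therefore identifies $H^*(X)$ with
$\Rees R(\Gamma;\Z)/\langle u\rangle$, which is $\IZ(\Gamma;\Z)$ with degrees
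doubled.
\end{proof}

\begin{remark}
Propositions \ref{lower} and \ref{upper} also show that every element of
$R_i(\Gamma;\Z)$ extends to an integer valued polynomial of degree at most $i$ on
$\Lambda$. This is the cographical case of \cite[Proposition 2.2]{CDBHP}, the
result from which that paper deduces generation by divided powers of linear
classes.
\end{remark}

\subsection{The presentation over \texorpdfstring{\boldmath$\Q$}{Q}}\label{sec:Q}
The proof of Theorem \ref{main} is complete, and it remains only to deduce the
corollary. The dimension bound below is the easy half of the
deletion--contraction argument of Ardila and Postnikov
\cite[Proposition 4.4]{ArPo}; see also \cite{ArPo-correction}.

\begin{proof}[Proof of Corollary \ref{presentation}]
Theorem \ref{main} provides a surjection
$\Sym\Lambda^*_\Q\to\IZ(\Gamma;\Z)\otimes\Q\cong H^*(X(\Gamma);\Q)$. Since $u$
acts injectively on $H^*_\T(X'')$, reducing \eqref{ses} modulo $u$ gives exact
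sequences
\begin{equation}\label{ordinary}
0\to H^{2i}(X')\to H^{2i}(X)\to H^{2i-2}(X'')\to0.
\end{equation}
It follows by induction that $H^{2i}(X(\Gamma))=0$ whenever $\Gamma$ is not a
forest and $i\geq|A|-1$. Indeed, in the inductive step $\Gamma''$ is not a forest,
and if $\Gamma'$ is a forest then $H^{2i}(X')=0$ because $i\geq1$. A nonzero
$\alpha\in\Lambda^*$ is supported on a subgraph $\Delta$ that has $d(\alpha)$
arrows and is not a forest. By \eqref{pullback}, its image in cohomology is
pulled back from $X(\Delta)$, so $\alpha^{d(\alpha)-1}$ maps to zero. Thus
$\IZ(\Gamma;\Q)$ surjects onto $H^*(X(\Gamma);\Q)$.

The graded dual $D(\Gamma)$ of $\IZ(\Gamma;\Q)$ consists of the polynomials on
$\Lambda^*_\Q$ whose degree in each direction $0\neq\alpha\in\Lambda^*$ is at most
$d(\alpha)-2$. Restriction to the hyperplane $\{\chi(a)=0\}=H_1(\Gamma';\Q)$ maps
$D(\Gamma)$ to $D(\Gamma')$. An element of the kernel is divisible by $\chi(a)$,
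and the quotient lies in $D(\Gamma'')$, because division lowers the degree in
direction $\alpha$ by one whenever $a$ occurs in $\alpha$. Therefore
$$\dim D(\Gamma)\leq\dim D(\Gamma')+\dim D(\Gamma'').$$
We have $D(\Gamma)=0$ if $\Gamma$ has a loop and $D(\Gamma)=\Q$ if $\Gamma$ is a
forest. Induction and \eqref{ordinary} now give
$\dim\IZ(\Gamma;\Q)\leq\dim H^*(X(\Gamma);\Q)$, so the surjection is an
isomorphism.
\end{proof}

\begin{thebibliography}{CDBHP25}

\bibitem[AP10]{ArPo}
Federico Ardila and Alexander Postnikov, \emph{Combinatorics and geometry of
power ideals}, Trans. Amer. Math. Soc. \textbf{362} (2010), no.~8, 4357--4384.

\bibitem[AP15]{ArPo-correction}
Federico Ardila and Alexander Postnikov, \emph{Correction to ``Combinatorics and
geometry of power ideals'': two counterexamples for power ideals of hyperplane
arrangements}, Trans. Amer. Math. Soc. \textbf{367} (2015), no.~5, 3759--3762.

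\bibitem[Bor60]{Borel}
Armand Borel, \emph{Seminar on transformation groups}, Annals of Mathematics
Studies, No.~46, Princeton University Press, 1960.

\bibitem[CDBHP25]{CDBHP}
Colin Crowley, Galen Dorpalen-Barry, Andr\'e Henriques, and Nicholas Proudfoot,
\emph{The geometry of zonotopal algebras I: cohomology of graphical
configuration spaces}, \textsf{arXiv:2502.12768}.

\bibitem[CP25]{ZA2}
Colin Crowley and Nicholas Proudfoot, \emph{The geometry of zonotopal algebras
II: Orlik--Terao algebras and Schubert varieties}, \textsf{arXiv:2505.05324}.

\bibitem[CP26]{CP}
Colin Crowley and Nicholas Proudfoot, \emph{Whitehouse representations and
canonical forms}, \textsf{arXiv:2612.12165}.

\bibitem[DBPW24]{DBPW}
Galen Dorpalen-Barry, Nicholas Proudfoot, and Jidong Wang, \emph{Equivariant
cohomology and conditional oriented matroids}, Int. Math. Res. Not. IMRN (2024),
no.~11, 9292--9322.

\bibitem[Hat02]{Hatcher}
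Allen Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[HR11]{HR}
Olga Holtz and Amos Ron, \emph{Zonotopal algebra}, Adv. Math. \textbf{227}
(2011), no.~2, 847--894.

\bibitem[Mos17]{Moseley}
Daniel Moseley, \emph{Equivariant cohomology and the Varchenko--Gelfand
filtration}, J. Algebra \textbf{472} (2017), 95--114.

\bibitem[MPY17]{MPY}
Daniel Moseley, Nicholas Proudfoot, and Ben Young, \emph{The Orlik--Terao algebra
and the cohomology of configuration space}, Exp. Math. \textbf{26} (2017), no.~3,
373--380.

\bibitem[OT92]{OT}
Peter Orlik and Hiroaki Terao, \emph{Arrangements of hyperplanes}, Grundlehren
der mathematischen Wissenschaften, vol.~300, Springer-Verlag, 1992.

\end{thebibliography}
\end{document}
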